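\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\PP}{\mathbb P}
\newcommand{\zb}{\bar z}

\title{A short proof of the phase transition\\ for Ising triangulations of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Turunen found the large-perimeter asymptotics of Ising-decorated triangulations with a Dobrushin boundary at every temperature, and deduced their local limits. We give a short proof of both results, and of the rational parametrization behind them, in which every computation can be checked by hand. The singularities of the generating function are located by a positivity argument, and the local limits follow from Tutte's equation by dominated convergence. The estimates are uniform in the ratio of the two boundary arcs. As a consequence, the local convergence holds when the arcs grow at arbitrary relative speeds, as Chen and Turunen conjectured at the critical temperature.
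\end{abstract}

\section{Introduction}

The Ising model on random planar lattices was solved by Kazakov and Boulatov \cite{Kaz,BK} with matrix integrals. Bernardi and Bousquet-M\'elou \cite{BBM} later treated it by Tutte's recursive method. Building on their work, Chen and Turunen studied triangulations of the disk with a Dobrushin boundary, first at the critical temperature \cite{CT20} and then at all temperatures \cite{CT}. They showed that the phase transition changes both the perimeter exponents and the topology of the local limit.

The enumerative part of \cite{CT} relies on computer algebra, including a real-root algorithm and a Gr\"obner basis computation that exclude unwanted singularities. Its probabilistic part uses several peeling algorithms and the drifts of their perimeter processes, and at the critical point also a one-jump lemma and a gluing construction. The method was adapted to spins on vertices in \cite{Tur}, and its coefficient extraction step was generalized in \cite{Chen}. We know of no other proof of these results. Here we prove them from the definitions, using only Pringsheim's theorem and the univariate transfer theorem as outside tools.

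\paragraph{Ising-triangulations.}
Maps are planar and rooted at a corner of the external face, and may have loops and multiple edges. The root vertex is denoted by $\rho$. Let $w$ be a nonempty word in the letters $\pl,\mi$. An \emph{Ising-triangulation with boundary $w$} is a triangulation with a simple boundary of length $|w|$ and a spin on each internal face. The letters of $w$ are placed in order outside the boundary edges, starting from $\rho$. Its weight is a product of a factor $t$ for each internal face and a factor $\nu>1$ for each edge with equal spins on its two sides. A single edge counts as a triangulation of the $2$-gon.

Let $z(w)$ be the total weight. It is invariant under rotation of $w$ and under a global spin flip. The \emph{Dobrushin} boundaries are the words $\pl^p\mi^q$. We set
\[
z_{p,q}=z(\pl^p\mi^q),\qquad z_{0,0}=1,\qquad
Z(u,v)=\sum_{p,q\ge0}z_{p,q}u^pv^q=\sum_{p\ge0}Z_p(v)u^p .
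\]

\paragraph{Partition functions and the phase diagram.}
Put $\theta=\nu^2-1$. For parameters $S,H,K$ define
\begin{gather*}
G=\frac{(\nu-1)^2-(S-1)^2}{8S},\qquad \xi(H)=\frac S2-\frac GH-H(S-H),\\
D(H,K)=2G-1-GHK+(1+HK)(S-H)(S-K)-H(S-H)^2-K(S-K)^2,\\
P(H)=D(H,0),\qquad U(H)=HP(H),\qquad T=GP(0)=G(S^2-1+2G).
\end{gather*}

\begin{theorem}[Rational parametrization]\label{thm:param}
Let $S,H,K$ be the formal power series that equal $\nu,0,0$ at $t=0$ and satisfy
$\theta^3t^2=T$, $\theta^2tu=U(H)$ and $\theta^2tv=U(K)$. Then $Z(u,v)=Z_0(u)+Z_0(v)-\Phi$, where
\begin{equation}\label{eq:param}
Z_0(u)=\frac{U(H)}{T}\Big(\frac\nu2-\xi(H)\Big),\qquad
\Phi=\frac{(G-HK)\,P(H)\,P(K)}{T\,D(H,K)} .
\end{equation}
\end{theorem}

This is Theorem~1 of \cite{CT}, where the parameters $H,K$ are twice ours and the expression of $Z$ is left to a computer worksheet.

Let $t_c=t_c(\nu)$ be the radius of convergence of $z_{1,0}$ as a series in $t$, and let $\nu_c=1+2\sqrt7$. In the next two theorems $t=t_c$. The three phases have the following exponents and scaling functions:
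\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}\hline
 &\alpha_0&\alpha_1&\alpha_2&\delta&c(\lambda)\\\hline
\nu>\nu_c&3/2&3/2&3&1/2&\lambda^{-5/2}\\
\nu=\nu_c&4/3&1/3&5/3&1/3&\frac43\int_0^\infty(1+r)^{-7/3}(\lambda+r)^{-7/3}dr\\
1<\nu<\nu_c&3/2&-1&1/2&1/2&(1+\lambda)^{-5/2}\\\hline
\end{array}
\]

\begin{theorem}[Asymptotics of $z_{p,q}$]\label{thm:asympt}
For each $\nu>1$ there are constants $u_c>0$, $a_p>0$ and $b\ne0$ such that
\begin{align}
u_c^q\,z_{p,q}&=\frac{a_p}{\Gamma(-\alpha_0)}\,q^{-\alpha_0-1}+O(q^{-\alpha_0-1-\delta})
&&\text{as }q\to\infty,\ p\ge0\text{ fixed},\label{eq:A1}\\
u_c^p\,a_p&=\frac{b}{\Gamma(-\alpha_1)}\,p^{-\alpha_1-1}+O(p^{-\alpha_1-1-\delta})
&&\text{as }p\to\infty,\label{eq:A2}\\
u_c^{p+q}z_{p,q}&=\frac{b\,c(q/p)\,p^{-\alpha_2-2}}{\Gamma(-\alpha_0)\Gamma(-\alpha_1)}
\Big(1+O\big((p\wedge q)^{-\delta}\big)\Big)
&&\text{as }p\wedge q\to\infty.\label{eq:A3}
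\end{align}
The constants are analytic in $\nu$ on $(1,\nu_c)$ and on $(\nu_c,\infty)$, and $u_c$ is continuous at $\nu_c$.
\end{theorem}

This contains Theorem~2 of \cite{CT}, where \eqref{eq:A3} is proved for $q/p$ in a compact subset of $(0,\infty)$.

\paragraph{Local limits.}
Let $\PP_{p,q}$ be the Boltzmann law on Ising-triangulations with boundary $\pl^p\mi^q$, that is, the weight divided by $z_{p,q}$. The ball of radius $r$ consists of the internal faces incident to a vertex at distance less than $r$ from $\rho$, with their spins and the spins of the boundary edges it contains. Local convergence means convergence in law of every ball.

\begin{theorem}[Local limits]\label{thm:local}
For each $\nu>1$ there are laws $\PP_p$ and $\PP_\infty$ on Ising-triangulations with an infinite boundary such that, locally,
\[
\PP_{p,q}\xrightarrow[q\to\infty]{}\PP_p\xrightarrow[p\to\infty]{}\PP_\infty
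\qquad\text{and}\qquad
\PP_{p,q}\xrightarrow[p\wedge q\to\infty]{}\PP_\infty .
\]
Under $\PP_p$ the map almost surely has one end. Under $\PP_\infty$ it almost surely has one end if $\nu\le\nu_c$, and two ends if $\nu>\nu_c$.
\end{theorem}

This is the local limit theorem of \cite{CT}, again without its restriction on $q/p$. It settles a conjecture from \cite{CT20} that was partly confirmed in \cite{CT}. We do not revisit the further results of \cite{CT} on the order parameter and the interface.

\paragraph{Methods and related works.}
Formula \eqref{eq:param} was guessed from Eynard's formula for non-simple Dobrushin boundaries \cite[Chapter~8]{Eyn}, which now has bijective proofs \cite{AB,BEL}. That such a derivation should exist was noted in \cite{CT20}. To pass to simple boundaries we used their interpretation as free cumulants (see \cite{BGF}) and Voiculescu's two-variable formula \cite{Voi}. None of these results enters the proof, which is a direct verification.

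The double contour integral and the evaluation of the critical scaling function follow \cite{CT}. The idea of reaching arbitrary boundary words by induction with Tutte's equation is taken from Albenque, M\'enard and Schaeffer \cite{AMS}, who used it for large volume. Exploring a ball by peeling around its vertices goes back to Angel \cite{Ang}, and the geometric waiting time for the low-temperature bottleneck appears in \cite{CT}.

Two observations account for most of the simplification. First, the denominator $D$ divides the kernel of Tutte's equation, whose coefficients have known signs. This excludes poles on the torus $|u|=|v|=u_c$, and only a neighborhood of the torus is needed. Second, once arbitrary words are under control, the peeling need not follow an interface, so that no perimeter process has to be studied.

\paragraph{Outline.}
Section~\ref{sec:param} proves Theorem~\ref{thm:param} and finds the critical line. Sections~\ref{sec:sing}--\ref{sec:coeff} prove Theorem~\ref{thm:asympt}. Section~\ref{sec:local} deduces Theorem~\ref{thm:local}.

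\section{Rational parametrization of the generating function}\label{sec:param}

\subsection{Tutte's equation}

Consider the boundary $\sigma w$, where $\sigma$ is a letter. Unless the map is a single edge, the first edge borders a triangle of some spin $\tau$. Its third vertex is either internal or cuts $w$ into two possibly empty words. Removing the triangle, which is called \emph{peeling} the edge, gives
\begin{equation}\label{eq:peel}
z(\sigma w)=\sum_{\tau=\pm}\nu^{\mathbf 1_{\sigma=\tau}}B_\tau(w),\qquad
B_\tau(w)=\mathbf 1_{w=\tau}+t\,z(\tau\tau w)+t\sum_{w=w_1w_2}z(\tau w_1)z(\tau w_2).
\end{equation}
Eliminating $B_\mi$ between the cases $\sigma=\pm$, we get
\begin{equation}\label{eq:tutte}
\nu z(\pl w)-z(\mi w)=\theta B_\pl(w).
\end{equation}

\begin{lemma}\label{lem:energy}
For fixed $t>0$ and $\nu$, changing, inserting or deleting one letter alters $z(w)$ by a factor bounded away from $0$ and $\infty$, uniformly over nonempty words.
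\end{lemma}

\begin{proof}
Changing a letter alters each weight by a factor $\nu^{\pm1}$. By \eqref{eq:peel} we also have $z(\sigma w)\ge tz(\tau\tau w)$ and $z(\sigma\tau w)\ge tz(\tau\tau)z(\tau w)\ge tz(\tau w)$.
\end{proof}

Put $X(u)=Z_0(u)/u$ and $\Phi=Z_0(u)+Z_0(v)-Z(u,v)=1-\sum_{p,q\ge1}z_{p,q}u^pv^q$. Sum \eqref{eq:tutte} over $w=\pl^p\mi^q$ with weight $u^pv^q$. The term $z(\pl w)$ gives $F=X(u)-\Phi/u$, the term $z(\mi w)$ gives $X(v)-\Phi/v$, and $z(\pl\pl w)$ gives $(F-Z_1(v))/u$. The cuts with no $\mi$ in $w_1$ give $(X(u)-1/u)F$, and the other cuts give $(F-X(u)+1/u)Z_1(v)$. Collecting terms,
\begin{equation}\label{eq:kernel}
\begin{gathered}
M\Phi=u\big(\nu X(u)-\theta tX(u)^2-\theta u-X(v)\big),\\
\text{where}\quad M=\nu-\frac uv-\theta t\big(X(u)+Z_1(v)\big).
\end{gathered}
\end{equation}
This equation and its image under $u\leftrightarrow v$ are equivalent to \eqref{eq:peel} for Dobrushin words $w$, and \eqref{eq:peel} determines the $z_{p,q}$ order by order in $t$. So $Z$ is the only symmetric solution of \eqref{eq:kernel} in $\mathbb R[[t,u,v]]$ with $Z(0,0)=1$.

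\subsection{Proof of Theorem~\ref{thm:param}}

The series $S,H,K$ exist because $T$ has a simple zero at $S=\nu$, where $P(0)=\theta$. The series $G$ and $\nu-S$ are invertible multiples of $t^2$, and $H,K$ are multiples of $t$. Hence \eqref{eq:param} defines a symmetric element of $\mathbb R[[t,u,v]]$, with $Z_0(0)=1$ and $\Phi(u,0)=1$. We check that it solves \eqref{eq:kernel}.

Write $Q=K(S-K)$ and $L=Q-H-GK/H$. The definitions give
\begin{gather*}
U(K)=(2G-1)K+SQ-Q^2=P(0)K-S(S+1)K^2+2SK^3-K^4,\\
\xi(H)^2+U(H)=\xi(G/H)+\frac{\nu^2-2\nu}4,\qquad
\xi(K)-\xi(G/H)=\frac{G-HK}{HK}\,L,
\end{gather*}
where the middle identity uses $\nu^2-2\nu=S^2-2S+8GS$. Since $\theta tX(u)=\nu/2-\xi(H)$, the right side of \eqref{eq:kernel} equals
\[
\frac{U(H)}T\big(\xi(K)-\xi(G/H)\big)=\Phi\,\frac{LD}{U(K)} .
\]
It remains to prove that
\begin{equation}\label{eq:factor}
U(K)\,M=L\,D .
\end{equation}
In powers of $H$ we have
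\[
D=P(K)+\big(SQ+(1-G)K-S-S^2\big)H+(2S-Q)H^2-H^3,
\]
with $P(K)=P(0)-SK-Q(S-K)$. Multiplying by $L$ and omitting the terms free of $H$ leaves
\[
H^4-2SH^3+\big(S+S^2+U(K)\big)H^2-\big(P(0)+SU(K)\big)H-GU(K)/H .
\]
Up to terms free of $H$, this is $U(K)\xi(H)-U(H)$, and so is $U(K)M$. Thus \eqref{eq:factor} and \eqref{eq:kernel} hold with some series $Y(v)$ in place of $Z_1(v)$. The coefficient of $u^0$ in \eqref{eq:kernel} then reads $\nu-2\theta tz_{1,0}+\theta t(Z_1-Y)=\nu-2\theta tz_{1,0}$, so $Y=Z_1$. \qed

\subsection{The critical line}

We use Pringsheim's theorem \cite[Theorem~IV.6]{FS} in the following form. If a power series with nonnegative coefficients continues analytically along $[0,r)$ and has a finite limit at $r$, then it converges at $r$ to that limit.

Differentiating in $S$ gives
\[
G'=-\frac{S-1+4G}{4S},\qquad T'=-\frac{\big((S-1)^2-4G\big)\,(S+1-4G)}{4S}.
\]
As $S$ decreases from $\nu$ to $1$, the quantity $4G$ increases from $0$, while $\min\{(S-1)^2,S+1\}$ decreases to $0$. They meet at a unique point $S_c\in(1,\nu)$. We have $T'<0$ on $(S_c,\nu]$ and $T'(S_c)=0$. Define $t_*>0$ by $\theta^3t_*^2=T(S_c)$.

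By \eqref{eq:param}, each $z_{p,q}$ is rational in $t$ and $S$, with a denominator made of the factors $S,G,P(0)$, which are positive for $0<t\le t_*$. By Pringsheim's theorem it converges at $t_*$, and Theorem~\ref{thm:param} holds there with $S=S_c$. Formula \eqref{eq:param} also gives
\[
T\theta t\,z_{1,0}=\tfrac12T(\nu-S)-G^2S(S+1),\qquad\text{whence}\qquad
\frac{d}{dT}\big(T\theta t\,z_{1,0}\big)=\frac{\nu-S}2 .
\]
Since $dS/dT$ is unbounded near $t_*$, the series $z_{1,0}$ is singular there. So $t_c=t_*$.

From now on $t=t_c$ and $S=S_c$. The relation $(\nu-1)^2=(S-1)^2+2S\min\{(S-1)^2,S+1\}$ shows that $S$ is continuous and increasing in $\nu$. It is analytic except at $S=3$, which corresponds to $\nu=\nu_c$. For $\nu\le\nu_c$ we have $S=1+2g$ and $G=g^2$ with $0<g\le1$, and
\begin{equation}\label{eq:high}
U'(H)=2(g-H)\big(2H^2-(3+4g)H+2+3g\big),\qquad H^2\xi'(H)=(g-H)(g+H-2H^2).
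\end{equation}
For $\nu\ge\nu_c$ we have $S=4G-1$ with $G\ge1$, and
\begin{equation}\label{eq:low}
U'(H)=(H^2-2GH+G)(16G-6-4H),\qquad H^2\xi'(H)=(H^2-2GH+G)(1+2H).
\end{equation}
Let $H_c=g$ in the first case and $H_c=G-\sqrt{G^2-G}\in(\frac12,1]$ in the second. Put $n=1/\delta\in\{2,3\}$. Both $U'$ and $\xi'$ have a zero of order $n-1$ at $H_c$. Finally, set
\[
u_c=\frac{U(H_c)}{\theta^2t_c},\qquad x=\frac u{u_c},\qquad y=\frac v{u_c},\qquad
h=(1-x)^\delta,\qquad k=(1-y)^\delta .
\]

\section{Dominant singularity structure}\label{sec:sing}

For a small $\epsilon>0$, define the compact sets
\[
\Delta=\{x:\ |x|\le1+\epsilon,\ |\arg(1-x)|\le3\pi/4\}\cup\{1\},\qquad
\Omega=\{x\in\Delta:\ |x|\ge1\}.
\]
Thus $\Omega$ is the thin region between the unit circle and $\partial\Delta$.

\begin{lemma}\label{lem:H}
The series $H(x)$ defined by $U(H)=U(H_c)x$ converges absolutely for $|x|\le1$. For small $\epsilon$ it continues analytically to $\Delta\setminus\{1\}$. Near $x=1$ it is an analytic function of $h$, with $H=H_c-\kappa h+O(h^2)$ and $\kappa>0$.
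\end{lemma}

\begin{proof}
Let $H_c,r_1,r_2$ be the zeros of $U'$. We claim that $|r_i|\ge H_c$ and that $s_m=H_c^{-m}+r_1^{-m}+r_2^{-m}$ is positive for all $m\ge1$. This is clear in \eqref{eq:low}. The quadratic factor in \eqref{eq:high} is nonnegative and decreasing at $g$, so its zeros are at least $g$ if they are real. Otherwise they have positive real part, which settles $m=1$, and $|r_i|^2=1+\frac32g>2g^2$, which settles $m\ge2$.

It follows that $U'(0)/U'(H)=\exp\sum_ms_mH^m/m$ has positive coefficients. By the equation $H'(x)=U(H_c)/U'(H(x))$, so does $H(x)/x$. As $U'>0$ on $[0,H_c)$, Pringsheim's theorem gives $H(1)=H_c$. For $|x|\le1$ and $x\ne1$ we therefore have $|H(x)|<H_c$. Hence $U'(H(x))\ne0$, and $H$ continues analytically at $x$. Near $H_c$, the function $(1-U(H)/U(H_c))^{1/n}$ is a local coordinate, which gives the last assertion. Compactness provides $\epsilon$.
\end{proof}

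\begin{proposition}\label{prop:poles}
The series $Z$ converges at $(u_c,u_c)$. For small $\epsilon$, the function $D(H(x),H(y))$ has no zero in $\Omega^2\setminus\{(1,1)\}$. If $\nu>\nu_c$, then $D$ and $M$ are positive at $(1,1)$. If $\nu\le\nu_c$, then $D=\kappa'(h+k)+O(|h|^2+|k|^2)$ with $\kappa'>0$.
\end{proposition}

\begin{proof}
The polynomial
\begin{equation}\label{eq:diag}
D(H,H)=2G-1-GH^2+(S-H)^2(1-H)^2
\end{equation}
has a negative derivative on $[0,1]$. If $\nu>\nu_c$, its value at $H_c$ exceeds $G-1>0$. In that case $L(H_c,H_c)=2(G-1)H_c>0$ as well. If $\nu\le\nu_c$, it has a simple zero at $H_c=g$, where the factor $G-H^2$ of $\Phi$ also vanishes; the expansion of $D$ follows by symmetry. In all cases $Z(u,u)$ is analytic along $[0,u_c)$ and has a finite limit at $u_c$, so it converges there.

Therefore \eqref{eq:factor} holds on the torus $|x|=|y|=1$, and so does \eqref{eq:param} wherever $D\ne0$. In particular $M(u_c,u_c)\ge0$, with strict inequality when $\nu>\nu_c$. Now $\nu-M$ is a Laurent series with nonnegative coefficients that contains the monomials $u/v$ and $1/u$. At every other point of the torus we thus have
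\[
\operatorname{Re}M(u,v)>M(u_c,u_c)\ge0,
\]
and $D\ne0$ by \eqref{eq:factor}.

On $\Delta^2$ we have $|\arg h|,|\arg k|\le3\pi/8$, so $|h+k|\ge\cos(3\pi/8)(|h|+|k|)$. Hence $D$ has no zero in a punctured neighborhood of $(1,1)$ in $\Delta^2$ whose radius does not depend on $\epsilon$. The rest of $\Omega^2$ is covered by compactness, since $\Omega^2$ shrinks to the torus as $\epsilon\to0$.
\end{proof}

\section{Asymptotic expansion at the dominant singularity}\label{sec:exp}

Call an analytic function of $k$ \emph{$n$-flat} if it equals a constant plus $O(k^n)$ near $k=0$.

\begin{lemma}\label{lem:flat}
The function $X(v)$ is $n$-flat. So is $\Phi$, for each fixed $H$ with $D(H,H_c)\ne0$.
\end{lemma}

\begin{proof}
The first claim holds because $\xi'$ vanishes to order $n-1$ at $H_c$. Exchange $u$ and $v$ in \eqref{eq:kernel} and fix a small $u\ne0$. This expresses $\Phi$ as a rational function of the $n$-flat functions $v$ and $X(v)$. Its denominator is nonzero at $v=u_c$, because the term $v/u$ dominates. So $\partial_K^j\Phi(H,H_c)=0$ for $0<j<n$ and all small $H\ne0$. These derivatives are rational in $H$, hence vanish identically.
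\end{proof}

Consider the cone $\mathcal C=\{(h,k)\in\mathbb C^2:3|h+k|>|h|+|k|\}$. It contains the pairs coming from $\Delta^2\setminus\{(1,1)\}$, and those with $|k|<|h|/2$. By Proposition~\ref{prop:poles}, and since $G-H_c^2=0$ when $\nu\le\nu_c$, the function $s\mapsto\Phi(sh,sk)$ is holomorphic and bounded in a fixed disk, uniformly over unit vectors $(h,k)\in\mathcal C$. Expanding it in $s$ gives, near the origin in $\mathcal C$,
\begin{equation}\label{eq:hom}
\Phi=\Phi_0+\dots+\Phi_J+E,\qquad E=O\big((|h|+|k|)^{J+1}\big),\qquad\text{where }J=n\alpha_2 .
\end{equation}
Here $\Phi_j$ is symmetric and homogeneous of degree $j$ in $(h,k)$. By Cauchy's formula in $s$, it is $n$-flat in $k$ for $h\ne0$, and hence so is $E$.

Call $h^ik^j$ \emph{regular} if $i$ or $j$ belongs to $\{0,n\}$. Such a monomial is affine in $x$ or in $y$, so it contributes nothing to the coefficient of $x^py^q$ when $p,q\ge2$.

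\begin{proposition}\label{prop:exp}
Up to a linear combination of regular monomials, $\Phi_0+\dots+\Phi_J$ equals $-b\Psi$, where $b$ is a constant and
\[
\Psi=h^3k^3\quad(\nu>\nu_c),\qquad
\Psi=-\frac{h^3k^3}{h+k}\quad(\nu=\nu_c),\qquad
\Psi=-\frac{h^2+hk+k^2}{h+k}\quad(\nu<\nu_c).
\]
If $\nu\le\nu_c$, then $b\ne0$.
\end{proposition}

\begin{proof}
Write $\Phi=U(H_c)^2xy/(TW)$ with $W=HKD/(G-HK)$. Put $\eta=H_c-H$ and $\zeta=H_c-K$.

\smallskip\noindent\emph{Low temperatures} ($J=6$).
The function $\Phi$ is analytic in $(h,k)$, and no monomial in its Taylor series has an exponent equal to $1$. The only such monomial of degree at most $6$ that is not regular is $h^3k^3$.

\smallskip\noindent\emph{High temperatures} ($J=1$).
The linear parts of the numerator and denominator of $\Phi$ are multiples of $h+k$. So $\Phi_0$ is constant, and $\Phi_1$ is a symmetric quadratic form divided by $h+k$. Flatness forces this form to be $b(h^2+hk+k^2)$ for some $b$. To find $b$, take $h=k$, so that $\Phi_1=\frac32bh$. By \eqref{eq:diag},
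\[
W=(g-\eta)^2\Big(g^2+\frac{(2+\eta)(2-2g^2+2\eta+\eta^2)}{2g-\eta}\Big)
=W_0-3(1-g)^2(1+g)\,\eta+O(\eta^2),
\]
where $W_0=g^4+2g(1-g^2)$. Hence $b=2\kappa\,U(H_c)^2(1-g)^2(1+g)/(TW_0^2)>0$.

\smallskip\noindent\emph{Critical temperature} ($J=5$).
Here $S=3$, $G=H_c=1$, $T=10$ and $U(H)=3-2\eta^3-\eta^4$, so $\kappa^3=3/2$. With $m=1-HK=\eta+\zeta-\eta\zeta$, expansion gives
\[
D=m+m^2+(\eta+\zeta)^3,\qquad W=1-\eta^3-\zeta^3+\frac{\eta^3\zeta^3}{m}.
\]
Therefore, in $\mathcal C$,
\[
\Phi=\frac9{10}\Big(1+(\eta^3-h^3)+(\zeta^3-k^3)-\kappa^5\frac{h^3k^3}{h+k}\Big)+O\big((|h|+|k|)^6\big),
\]
and $b=-\frac9{10}(\frac32)^{5/3}$.
\end{proof}

\section{Coefficient asymptotics: proof of Theorem~\ref{thm:asympt}}\label{sec:coeff}

Recall the transfer theorem \cite[Theorems~VI.1 and~VI.3]{FS}. For non-integer $\alpha$, the coefficient of $y^q$ in $(1-y)^\alpha$ is $q^{-\alpha-1}(1+O(1/q))/\Gamma(-\alpha)$. For any real $\alpha$, a function that is analytic in $\Delta\setminus\{1\}$ and is $O(|1-y|^\alpha)$ has coefficients $O(q^{-\alpha-1})$. Note that $\alpha_0=1+\delta$ and $\alpha_2=\alpha_0+\alpha_1$ in every phase.

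\subsection{One long arc}

By \eqref{eq:param}, $Z_p(v)$ is a polynomial in $K$ and $1/P(K)$. We have $P(K)\ne0$ on $\Delta$, since $KP(K)=U(H_c)y$ and $P(0)>0$. By Lemmas~\ref{lem:H} and~\ref{lem:flat}, $Z_p$ is analytic in $\Delta\setminus\{1\}$ and $n$-flat. With $a_p=[k^{n+1}]Z_p$, it is thus an affine function of $y$ plus $a_p(1-y)^{\alpha_0}+O(|1-y|^{\alpha_0+\delta})$. This proves \eqref{eq:A1}. It also shows that $\sum_pa_pu^p=[k^{n+1}]Z$ is a rational function of $H$.

\subsection{Two long arcs}

Let $\varphi(p,q)=c(q/p)p^{-\alpha_2-2}$. At low, critical and high temperature respectively, it equals
\begin{equation}\label{eq:phi}
(pq)^{-5/2},\qquad \frac43\int_0^\infty(p+\ell)^{-7/3}(q+\ell)^{-7/3}d\ell,\qquad (p+q)^{-5/2}.
\end{equation}
By symmetry we may assume $3\le p\le q$. Then $\varphi(p,q)\asymp p^{-\alpha_1-1}q^{-\alpha_0-1}$, and the ratio of the two sides tends to $1$ as $q\to\infty$ with $p$ fixed. Proposition~\ref{prop:exp} gives
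\[
u_c^{p+q}z_{p,q}=b\,[x^py^q]\Psi-[x^py^q]E .
\]

\paragraph{The remainder.}
By Proposition~\ref{prop:poles} and \eqref{eq:hom}, $E$ is continuous on $\Omega^2$ and holomorphic in each variable in the interior of $\Omega$. For $x\ne1$, write $E=E_0(x)+E_n(x)k^n+E^*$, where the first two terms form the Taylor polynomial of degree $n$ in $k$. We claim that on $\Omega^2$
\begin{equation}\label{eq:rem}
|E^*|\le C|k|^{n+1}(|h|+|k|)^{J-n}\asymp|1-y|^{\alpha_0}\big(|1-x|+|1-y|\big)^{\alpha_1+\delta}.
\end{equation}
For small $h$, apply Cauchy's estimates to \eqref{eq:hom} on the disk $|k|\le|h|/3$. They give $E_0=O(|h|^{J+1})$, $E_n=O(|h|^{J+1-n})$, and \eqref{eq:rem} for $|k|\le|h|/4$. If $k$ is small and $|k|\ge|h|/4$, then each of $E$, $E_0$ and $E_nk^n$ is $O(|k|^{J+1})$, because $J+1\ge n$. This is again \eqref{eq:rem}. Away from $(1,1)$, the claim follows from Taylor's formula and compactness, as $E_0$ and $E_n$ are bounded.

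In the Cauchy integral for $[x^py^q]E$, move both contours across $\Omega$, from the unit circle to $\partial\Delta$. We may then replace $E$ by $E^*$, since the difference is affine in $y$. On $\partial\Delta$ we have $|x|\ge e^{|1-x|/C}$, so
\[
\int_{\partial\Delta}|1-x|^\alpha|x|^{-p-1}|dx|=O(p^{-\alpha-1})\qquad(\alpha>-1).
\]
If $\alpha_1+\delta=-\frac12$, bound the last factor of \eqref{eq:rem} by $|1-x|^{-1/2}$. Otherwise bound it by a constant times $|1-x|^{\alpha_1+\delta}+|1-y|^{\alpha_1+\delta}$ and use $p\le q$. In both cases
\[
[x^py^q]E=O(p^{-\alpha_1-1-\delta}q^{-\alpha_0-1})=O\big(p^{-\delta}\varphi(p,q)\big).
\]

\paragraph{The main term.}
We show that
\begin{equation}\label{eq:main}
[x^py^q]\Psi=\frac{\varphi(p,q)}{\Gamma(-\alpha_0)\Gamma(-\alpha_1)}\big(1+O(1/p)\big).
\end{equation}
Let $f(x)=(1-x)^{3/2}=\sum f_mx^m$. At low temperature $\Psi=f(x)f(y)$ has coefficient $f_pf_q$. At high temperature $\Psi=(f(x)-f(y))/(x-y)$ has coefficient $f_{p+q+1}$. Both give \eqref{eq:main}.

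At $\nu_c$, the function $\Psi$ is holomorphic on $(\mathbb C\setminus[1,\infty))^2$ and is $O(|hk|^{5/2})$ there, so both contours can be wrapped around the cut $[1,\infty)$. In $\Psi=(h^4k^4-h^5k^3-h^3k^5)/(2-x-y)$, only the first term jumps across both cuts. The jump of $h^4$ is $i\sqrt3\,(x-1)^{4/3}$. Hence
\[
[x^py^q]\Psi=-\frac3{4\pi^2}\int_1^\infty\!\!\int_1^\infty
\frac{(x-1)^{4/3}(y-1)^{4/3}}{x+y-2}\,\frac{dx\,dy}{x^{p+1}y^{q+1}} .
\]
Substitute $x=e^r$, $y=e^s$ and use $r\le e^r-1\le re^r$. The double integral then lies between $I(p+1,q+1)$ and $I(p-2,q-2)$, where
\[
I(p,q)=\int_0^\infty\!\!\int_0^\infty\frac{(rs)^{4/3}}{r+s}e^{-pr-qs}\,dr\,ds=\tfrac34\,\Gamma(\tfrac73)^2\varphi(p,q).
\]
The last equality comes from $(r+s)^{-1}=\int_0^\infty e^{-\ell(r+s)}d\ell$. Now \eqref{eq:main} follows from $\Gamma(\frac73)\Gamma(-\frac43)=2\pi/\sqrt3$ and $\Gamma(-\frac13)=-\frac43\Gamma(-\frac43)$.

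We have proved that, uniformly for $3\le p\le q$,
\[
u_c^{p+q}z_{p,q}=\varphi(p,q)\Big(\frac{b}{\Gamma(-\alpha_0)\Gamma(-\alpha_1)}+O(p^{-\delta})\Big).
\]
Multiplying by $q^{\alpha_0+1}$ and letting $q\to\infty$ gives \eqref{eq:A2}. Once we know that $b\ne0$, it also gives \eqref{eq:A3}.

\subsection{The constants}

By \eqref{eq:A1} and Lemma~\ref{lem:energy}, the $a_p$ are either all positive or all zero. For $\nu\le\nu_c$ we know that $b\ne0$, so they are positive by \eqref{eq:A2}.

Let $\nu>\nu_c$. By \eqref{eq:low}, the logarithmic derivative of $\xi'/U'$ at $H_c\in(\frac12,1)$ is
\[
\frac2{1+2H_c}-\frac2{H_c}+\frac4{16G-6-4H_c}<1-2+\frac23<0 .
\]
So $dX/dv$ has a nonzero term in $k$, and $X(v)$ has a nonzero term in $k^3$. Thus $a_0\ne0$, and all $a_p$ are positive. Next, let $A=-[h^0k^3]\Phi=-[h^3k^0]\Phi$. For $q\ge1$ the coefficient of $v^q$ in $-\Phi(u_c,v)$ is at least $u_cz_{1,q}$, so the transfer theorem gives $A\ge u_ca_1>0$. Extract the coefficient of $h^3k^3$ in \eqref{eq:kernel}, recalling that no exponent $1$ occurs in any factor. The right side contributes nothing, and we obtain
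\[
b\,M(u_c,u_c)=\theta t\,(a_0/u_c+a_1)\,A>0 .
\]
Hence $b>0$.

Finally, $S$, $G$, $t_c$, $H_c$ and $u_c$ are continuous in $\nu$, and analytic for $\nu\ne\nu_c$. For such $\nu$ we have $U'(0)\ne0$ and $U''(H_c)\ne0$. So $H$ is jointly analytic in $(u,\nu)$ near $u=0$, and in $(h,\nu)$ near $h=0$. The expressions above for $a_p$ and $b$ are therefore analytic in $\nu$. \qed

\section{Peeling and local limits: proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{One peeling step}

Write $\zb(w)=u_c^{|w|}z(w)$ and $\zb_{p,q}=u_c^{p+q}z_{p,q}$. Put $\beta=\alpha_0+1$ and $\gamma=\alpha_0-\alpha_1$, so that $\gamma=0$ if $\nu>\nu_c$ and $\gamma>0$ otherwise. By Theorem~\ref{thm:asympt}, uniformly in $p,q\ge0$,
\[
\zb_{p,q}\asymp\frac{(1+p\wedge q)^\gamma}{(1+p)^\beta(1+q)^\beta}.
\]
Consequently, for $0\le i\le p$ and $q\ge0$,
\begin{equation}\label{eq:conv}
\zb_{i,0}\,\zb_{p-i,q}\le C\big(1+i\wedge(p-i)\big)^{-\beta}\,\zb_{p,q}.
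\end{equation}
Theorem~\ref{thm:asympt} and \eqref{eq:phi} also give, for fixed $i,j$ and $p\wedge q\to\infty$,
\begin{equation}\label{eq:ratio}
\frac{\zb_{p+i,0}}{\zb_{p,0}}\to1,\qquad
\frac{\zb_{p+i,q+j}}{\zb_{p,q}}\to1,\qquad
\frac{\zb_{p,0}\,\zb_{0,q}}{\zb_{p,q}}\to\frac{a_0^2}{b}\,\mathbf 1_{\nu>\nu_c}.
\end{equation}

A \emph{long word} is a cyclic word with one arc, $w\pl^p$ or $w\mi^q$, or with two arcs, $w\pl^p\mi^q$. Here $w$ is fixed and the lengths of the arcs tend to infinity. To peel a letter $\sigma$ of $w=w'\sigma w''$, rotate the long word into the form $\sigma V$. For two arcs this means $V=w''\pl^p\mi^qw'$. We treat one $\pl$ arc as the case $q=0$, and one $\mi$ arc by symmetry.

The \emph{marks} of $V$ are its beginning, its end and, if there are two arcs, their junction. Label each cut $V=V_1V_2$ by the nearest mark and the signed distance $\ell$ to it. A cut with a fixed label near the beginning or the end produces a fixed word and a long word with the same number of arcs. A cut with a fixed label near the junction produces two long words with one arc each; we call it a \emph{split}. By Lemma~\ref{lem:energy}, together with \eqref{eq:conv} and its mirror image,
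\begin{equation}\label{eq:dom}
\zb(\tau V_1)\,\zb(\tau V_2)\le C_w(1+|\ell|)^{-\beta}\,\zb_{p,q}.
\end{equation}
Since $\beta>1$, this bound is summable over the labels.

\begin{lemma}\label{lem:ratio}
For every word $w$, the ratios $\zb(w\pl^p)/\zb_{p,0}$ and $\zb(w\pl^p\mi^q)/\zb_{p,q}$ have finite positive limits as $p\to\infty$ and as $p\wedge q\to\infty$ respectively.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy} it suffices to show that the limits exist. We treat one arc first and then two arcs, each time by induction on the number of letters $\mi$ in $w$. If there are none, use \eqref{eq:ratio}. Otherwise write $w=w'\mi w''$ and define $V$ as above. By \eqref{eq:tutte},
\[
z(\mi V)=\nu z(\pl V)-\theta t\,z(\pl\pl V)-\theta t\sum_{V=V_1V_2}z(\pl V_1)z(\pl V_2).
\]
Divide by $z_{p,q}$. By \eqref{eq:dom} and dominated convergence, it is enough that each term converges, the label of the cut being fixed. Every term other than a split is a constant times the partition function of a long word whose fixed part has fewer letters $\mi$. It converges by induction and \eqref{eq:ratio}. A split occurs only for two arcs. By the one-arc case and its spin flip, its term is asymptotic to a constant times $\zb_{p,0}\zb_{0,q}/\zb_{p,q}$, which converges by \eqref{eq:ratio}.
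\end{proof}

The \emph{outcome} of peeling $\sigma$ records the spin $\tau$ of the revealed triangle, and either the label of the cut or the fact that the third vertex is internal.

\begin{proposition}\label{prop:step}
Under the Boltzmann law with a long boundary word $\sigma V$, the law of the outcome converges to a probability distribution. If $\nu\le\nu_c$, splits have probability zero in the limit. If $\nu>\nu_c$ and there are two arcs, they have positive probability.
\end{proposition}

\begin{proof}
By \eqref{eq:peel}, each probability is $t\nu^{\mathbf 1_{\sigma=\tau}}/z(\sigma V)$ times either $z(\tau\tau V)$ or $z(\tau V_1)z(\tau V_2)$. It converges by Lemma~\ref{lem:ratio} and \eqref{eq:ratio}, and no mass is lost because of \eqref{eq:dom}. The claims on splits follow from the last limit in \eqref{eq:ratio}.
\end{proof}

\subsection{Construction of the limits}

We treat two regimes together. If $p$ is fixed and $q\to\infty$, then $\pl^p\mi^q$ is a long word with one arc. If $p\wedge q\to\infty$, it has two arcs.

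Explore the triangulation by repeated peeling. Since the weight factorizes, the unexplored holes contain independent Boltzmann triangulations, given what has been revealed. Whenever a step creates a hole with a fixed boundary word, reveal its whole content; its law does not depend on $p,q$. The remaining holes are bounded by long words, and there are at most two of them. Letters may be moved from an arc to the fixed part, so any edge at bounded distance from that part can be peeled.

By Proposition~\ref{prop:step}, each step has a limit law. These laws define a \emph{limit exploration}, in which the arcs are infinite. It starts from a bi-infinite boundary line through $\rho$, and a split attaches a second such line through the junction. We choose the edges to peel as follows, breaking ties by a fixed rule.

\begin{enumerate}
\item If $\nu>\nu_c$ and there are two arcs, peel the last letter of the current word $\pl^{p'}\mi^{q'}$, and repeat until a split occurs. Until then the word remains of Dobrushin type. In the limit, each step is therefore a split with the same positive probability, and this stage ends almost surely.

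\item After this stage, or from the start in all other cases, choose a vertex on a hole that is nearest to $\rho$ in the explored map. Peel an edge of a hole that ends at this vertex, and repeat until the vertex lies on no hole. Then choose the next vertex in the same way.
\end{enumerate}

In the second stage the chosen vertex lies between $\sigma$ and $V$, and the cut with $|V_1|=1$ removes it from that hole. By Lemma~\ref{lem:energy}, the probability of this cut is bounded below uniformly over all words of length at least $2$, and hence also in the limit. So each chosen vertex is removed from the (at most two) holes after finitely many steps, almost surely.

Suppose that the holes are at distance at least $r$ from $\rho$. They then have finitely many vertices at distance exactly $r$. Later steps create no new ones, because a path from $\rho$ must reach the boundary of a hole before it uses a new edge. By induction on $r$, the limit exploration almost surely pushes the holes to distance $r$ in finite time, for every $r$. At that time the ball of radius $r$ is known. The limit exploration thus builds a locally finite Ising-triangulation with an infinite boundary. Call its law $\PP_p$ or $\PP_\infty$, according to the regime.

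\paragraph{Convergence.}
Fix a ball $\mathfrak b$ of radius $r$. In the limit exploration, the event that the ball equals $\mathfrak b$ is, up to a null set, a countable disjoint union of events given by finite histories. Each such history makes sense, and reveals the same ball, when the arcs are finite but long enough. Its probability converges by Proposition~\ref{prop:step}. Fatou's lemma gives $\liminf\PP_{p,q}(\mathfrak b)\ge\PP_*(\mathfrak b)$, where $\PP_*$ is the limit law. Both $\PP_{p,q}(\mathfrak b)$ and $\PP_*(\mathfrak b)$ sum to $1$ over $\mathfrak b$, so $\PP_{p,q}(\mathfrak b)\to\PP_*(\mathfrak b)$.

This proves $\PP_{p,q}\to\PP_p$ and $\PP_{p,q}\to\PP_\infty$. The latter holds with no condition on $q/p$, so letting $q\to\infty$ first gives $\PP_p\to\PP_\infty$.

\paragraph{Ends.}
At any time, only finitely many vertices and edges lie outside the closed holes, and the content of each hole is infinite and connected. Every finite set of vertices is eventually disjoint from the holes. Two holes share at most one vertex, so they are separated by a finite set. The number of ends is therefore the final number of holes. It is two under $\PP_\infty$ when $\nu>\nu_c$, by the first stage. In all other cases no split occurs, and it is one. \qed

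\end{document}
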